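# Lewis's logics of counterfactuals on a paraconsistent Nelsonian basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We read Lewis's sphere semantics for counterfactuals and comparative possibility in $\mathsf{QN4}$, the paraconsistent variant of Nelson's first-order logic. For the resulting counterparts of $\mathsf{V}$, $\mathsf{VN}$, $\mathsf{VT}$, $\mathsf{VW}$ and $\mathsf{VC}$ we give finite, strongly complete axiomatizations, and we show that all five are coNEXPTIME-complete. Adding Lewis's uniformity condition makes each of them undecidable and destroys finite axiomatizability. Over the explosive logic $\mathsf{N3}$, none of the ten systems is finitely axiomatizable.

**Keywords.** counterfactuals, sphere semantics, strong negation, constructive logic, strong completeness, undecidability

## 1 Introduction

This paper studies the constructive content of Lewis's theory of counterfactuals [13]. An established way to find the constructive counterpart of an intensional logic is to keep its truth conditions and read them in a constructive first-order logic. This was done for modal logic by Simpson [21] and by Odintsov and Wansing [16], and for monotone neighbourhood semantics by de Groot [10]. Olkhovikov introduced the conditional logics $\mathsf{IntCK}$ [17] and $\mathsf{N4CK}$ [18] and showed that they arise in this way from Chellas's minimal system [17, 19].

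Minimal systems say nothing about similarity between worlds, and do not even prove "if $A$ were the case, then $A$". Constructive conditionals with selection-function semantics, some of them stronger, are studied by Weiss [23], Ciardelli and Liu [4], and Dalmonte and Girlando [5]. Kapsner and Omori [11] add a counterfactual to $\mathsf{N3}$. Closest to our subject is the intuitionistic natural deduction system for nested neighbourhoods of Fernandes, Haeusler and Pereira [6]. To our knowledge, the logics obtained by reading Lewis's semantics in a constructive first-order logic have not been axiomatized in his propositional language, nor has their decision problem been settled.

We consider Lewis's systems $\mathsf{V},\mathsf{VN},\mathsf{VT},\mathsf{VW},\mathsf{VC}$, the last being his official logic of counterfactuals, and their five uniform extensions. As in his axiomatization, comparative possibility is primitive and the conditionals are defined. Classically, all ten systems are finitely axiomatizable and decidable [13, 8]. We prove the following.

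1. Over $\mathsf{N4}$, the five non-uniform systems are finitely axiomatizable and coNEXPTIME-complete (Theorems 1 and 2).
2. The five uniform systems are undecidable and not finitely axiomatizable (Theorems 3 and 4).
3. Over $\mathsf{N3}$, none of the ten is finitely axiomatizable (Theorem 5).

Section 2 recalls the first-order basis. Section 3 defines the logics and proves (1), and Section 4 proves (2). Section 5 proves (3) and compares our systems with $\mathsf{N4CK}$. Section 6 lists what remains open. One reduction is deferred to an appendix.

## 2 Preliminaries

We abbreviate "induction hypothesis" by IH. The logic $\mathsf{N4}$ extends positive intuitionistic logic by
$$\sim\sim A\leftrightarrow A,\qquad \sim(A\to B)\leftrightarrow(A\wedge\sim B),$$
and the two De Morgan equivalences. $\mathsf{QN4}$ adds the intuitionistic postulates for quantifiers and equality, and the De Morgan equivalences for quantifiers. $\mathsf{N3}$ adds $A\to(\sim A\to B)$ to $\mathsf{N4}$.

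We use two standard facts [9; 19, Section 4].

- Driving $\sim$ to the atoms and treating negated atoms as new atoms embeds $\mathsf{QN4}$ faithfully into positive intuitionistic predicate logic.
- The latter is sound and strongly complete for Kripke sheaves. In the absence of equality, ordinary Kripke models suffice.

We present sheaves by graphs. A *model* is a directed graph of *stages*, with a classical structure at every stage and a homomorphism along every edge. "Later" means "at the end of a finite, possibly empty, path", with parameters transported along the path. Forcing is defined as usual: $\to$ and $\forall$ refer to all later stages, and equality is identity. Unravelling the graph gives a Kripke sheaf with the same forcing. In a *Kripke model*, the graph is a partial order and the homomorphisms are inclusions.

## 3 $\mathsf{N4V}$ and its basic extensions

### 3.1 Language and semantics

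The language $\mathcal L$ is built from letters by $\wedge,\vee,\to,\sim$ and $\preccurlyeq$. The formula $A\preccurlyeq B$ says that $A$ is at least as possible as $B$.

The first-order language has two sorts, which may be coded by unary predicates: worlds $x,y,z$ and spheres $\sigma,\tau$. It has predicates $S(x,\sigma)$ ("$\sigma$ is around $x$") and $y\in\sigma$, and a predicate of worlds for each letter. A world is *accessible from* $x$ if it belongs to a sphere around $x$. We write $\sigma\subseteq\tau$ for $\forall y(y\in\sigma\to y\in\tau)$. Lewis's conditions are the universal closures of the following $\sim$-free formulas.

- (V) Every sphere around $x$ has a member, and $\sigma\subseteq\tau\vee\tau\subseteq\sigma$ for all $\sigma,\tau$ around $x$.
- (N) There is a sphere around $x$.
- (T) $x$ belongs to some sphere around $x$.
- (W) (N) holds, and $x$ belongs to every sphere around $x$.
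- (C) (W) holds, and there is a sphere around $x$ all of whose members equal $x$.
- (U) Every world accessible from $x$ is accessible from $y$.

We omit the empty sphere and closure under unions and intersections, which do not affect the classical logics. Throughout, $X$ ranges over $\mathsf V,\mathsf{VN},\mathsf{VT},\mathsf{VW},\mathsf{VC}$. An *$X$-model* or *$X\mathsf U$-model* is a model forcing the conditions named. In particular, of two spheres around a world, one is included in the other at all later stages.

The standard translation $ST_x$ sends $p$ to $p(x)$ and commutes with the propositional connectives. It renders Lewis's truth condition as
$$ST_x(A\preccurlyeq B):=\forall\sigma\big(S(x,\sigma)\to(M_\sigma B\to M_\sigma A)\big),$$
where $M_\sigma A:=\ \sim\forall y(y\in\sigma\to\ \sim ST_y(A))$. Thus the bounded existential quantifier is the dual of the bounded universal one, as for the might-conditional of $\mathsf{N4CK}$.

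**Definition 1.** $A$ follows from $\Gamma$ in $\mathsf{N4}X$ iff $ST_x(A)$ follows in $\mathsf{QN4}$ from $ST_x(\Gamma)$ and the conditions in $X$. The logic $\mathsf{N4}X\mathsf U$ is defined likewise. The logics $\mathsf{N3}X$ and $\mathsf{N3}X\mathsf U$ result from admitting only models in which $p(x)$ and $\sim p(x)$ are never both forced.

We say that $x$ *verifies* $A$ at $s$, and write $s,x\models A$, if $s$ forces $ST_x(A)$. A sphere *meets* $A$ if one of its members verifies $A$. It *enforces* $A$ if, at all later stages, all its members verify $A$. The translation gives these clauses:

- $s,x\models A\preccurlyeq B$ iff, at every later stage, every sphere around $x$ that meets $B$ meets $A$.
- $s,x\models\ \sim(A\preccurlyeq B)$ iff, at $s$, some sphere around $x$ meets $B$ and enforces $\sim A$.

We use the abbreviations
$$\langle A|C\rangle:=\ \sim(\sim C\preccurlyeq A),\qquad \Diamond A:=\langle A|A\to A\rangle,$$
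$$A\mathbin{\Box\!\!\to}B:=\Diamond A\to\langle A|A\to B\rangle,\qquad A\mathbin{\Diamond\!\!\to}B:=\ \sim(A\mathbin{\Box\!\!\to}\sim B).$$
So $\langle A|C\rangle$ says that some sphere meets $A$ and enforces $C$, like the instantial modality of [1]. The formula $\Diamond A$ says that an accessible world verifies $A$. Both conditionals receive Lewis's truth conditions. In particular, $A\mathbin{\Diamond\!\!\to}B$ is equivalent to $\Diamond A\wedge((A\wedge B)\preccurlyeq A)$.

### 3.2 Axiomatization

The calculus for $\mathsf{N4V}$ extends that of $\mathsf{N4}$ by the following axioms and rules.

- (L1) $(A\preccurlyeq B)\wedge(B\preccurlyeq C)\to(A\preccurlyeq C)$
- (L2) $(A\preccurlyeq B)\wedge(A\preccurlyeq C)\to(A\preccurlyeq(B\vee C))$
- (L3) $\langle A\vee B|C\rangle\to\langle A|C\rangle\vee\langle B|C\rangle$
- (L4) $\langle A|C\rangle\wedge\langle B|D\rangle\to\langle A|C\wedge D\rangle\vee\langle B|C\wedge D\rangle$
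- (L5) $(A\preccurlyeq B)\wedge\langle B|C\rangle\to\langle A|C\rangle$
- (L6) $\langle A|C\rangle\to((A\wedge C)\preccurlyeq A)$
- (L7) $(\Diamond B\to(A\preccurlyeq B))\to(A\preccurlyeq B)$
- (L8) $\langle B|C\rangle\wedge((A\vee D)\preccurlyeq B)\wedge(\langle D|C\rangle\to(A\preccurlyeq B))\to(A\preccurlyeq B)$
- (R1) From $B\to A$ infer $A\preccurlyeq B$.
- (R2) From $\sim A\to\ \sim A'$ infer $\sim(A\preccurlyeq B)\to\ \sim(A'\preccurlyeq B)$.

The other calculi have the following additional axioms.

- For $\mathsf{VN}$: (AN) $\Diamond(A\to A)$.
- For $\mathsf{VT}$: (AT) $A\to\Diamond A$.
- For $\mathsf{VW}$: (AT), (AW1) $\langle A|C\rangle\to C$, and (AW2) $A\to(A\preccurlyeq B)$.
- For $\mathsf{VC}$: those for $\mathsf{VW}$, (AC1) $A\to\langle A|A\rangle$, and (AC2) $B\wedge(A\preccurlyeq B)\to A$.

We fix $X$ and write $\vdash$ for provability in its calculus.

**Lemma 1.** *If $\vdash A$, then $A\in\mathsf{N4}X$.*

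*Proof.* For (L4), take the smaller of the two witnessing spheres. For (L6), let $\tau$ witness $\langle A|C\rangle$ and let $\sigma$ meet $A$ at a later stage. The smaller of the two meets $A$ and enforces $C$, so $\sigma$ meets $A\wedge C$. For (L7), any sphere meeting $B$ witnesses $\Diamond B$.

For (L8), let $\tau$ witness $\langle B|C\rangle$ and let $\sigma$ meet $B$ at a later stage. The smaller of the two meets $B$, hence meets $A$ or $D$, and it enforces $C$. If it meets $D$, we obtain $\langle D|C\rangle$ and therefore $A\preccurlyeq B$. In both cases $\sigma$ meets $A$.

The remaining axioms and rules are immediate, using the singleton sphere for (AC1) and (AC2). ∎

A formula is *normal* if it is built from literals $p,\sim p$ by $\wedge,\vee,\to,\preccurlyeq$ and $\langle\cdot|\cdot\rangle$. Its subformulas are understood in this grammar. Its *depth* is the nesting depth of the last two operators.

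**Lemma 2.** *If $\vdash A\to A'$ and $\vdash C\to C'$, then $\vdash\langle A|C\rangle\to\langle A'|C'\rangle$. In particular, $\vdash\langle A|C\rangle\to\Diamond A$. Every formula is provably equivalent to a normal formula of linear size.*

*Proof.* Monotonicity follows from (R1), (L5) and (R2). By (R1) and (L1), $\preccurlyeq$ also respects provable equivalence. Rule (R2) gives $\vdash\ \sim(A\preccurlyeq B)\leftrightarrow\langle B|{\sim A}\rangle$, so $\sim$ can be driven inward. ∎

A *theory* contains all theorems and is closed under modus ponens. A set of formulas is *prime* if it contains $A$ or $B$ whenever it contains $A\vee B$. We count $\mathcal L$ itself as a prime theory.

A theory $\Gamma$ is *$\psi$-critical* if it is maximal among the theories omitting $\psi$. Every theory omitting $\psi$ has such an extension. A $\psi$-critical theory is prime, and it satisfies
$$E\notin\Gamma\quad\text{implies}\quad(E\to\psi)\in\Gamma.\tag{1}$$

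Let $\Gamma$ be a prime theory. A set $Q$ is *$\Gamma$-closed* if it is non-empty and prime, and $B\in Q$ and $(A\preccurlyeq B)\in\Gamma$ imply $A\in Q$. By (R1), such a set is closed under provable implication. A *level* of $\Gamma$ is a pair $(P,F)$ of non-empty sets with
$$P=\{A\mid\langle A|C\rangle\in\Gamma\text{ for all }C\in F\},\qquad F=\{C\mid\langle A|C\rangle\in\Gamma\text{ for all }A\in P\}.$$
A level describes a sphere that meets the formulas in $P$ and enforces those in $F$. Levels are closed pairs of a Galois connection. We order them by inclusion of $P$, which is reverse inclusion of $F$.

**Lemma 3.** *Let $\Gamma$ be a prime theory.*

1. *The levels of $\Gamma$ form a chain.*
2. *If $(P,F)$ is a level, then $F$ is a theory and $P$ is $\Gamma$-closed.*
3. *If $(P,F)$ is a level, $Q\subseteq P$ is $\Gamma$-closed, and $\Delta\subseteq Q$ is a theory, then $\Delta\cup F\subseteq\Delta'\subseteq Q$ for some prime theory $\Delta'$.*
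4. *If $\Diamond B\in\Gamma$, there is a least level $(P_B,F_B)$ with $B\in P_B$, and $F_B=\{C\mid\langle B|C\rangle\in\Gamma\}$.*
5. *If $\Gamma'\supseteq\Gamma$ is a prime theory, there is a monotone map $(P,F)\mapsto(P',F')$ from the levels of $\Gamma$ to those of $\Gamma'$ such that $P\subseteq P'$ and $F\subseteq F'$.*

*Proof.* (1) Suppose $A\in P_1\setminus P_2$ and $B\in P_2\setminus P_1$. Choose $C\in F_1$ and $D\in F_2$ with $\langle B|C\rangle,\langle A|D\rangle\notin\Gamma$. Since $\langle A|C\rangle,\langle B|D\rangle\in\Gamma$, this contradicts (L4) and Lemma 2.

(2) $F$ is closed under provable implication by Lemma 2, and under conjunction by (L4) with $B=A$. Closure of $P$ under $\preccurlyeq$ is (L5). If $C,D\in F$ and $\langle A|C\rangle,\langle B|D\rangle\notin\Gamma$, then $\langle A\vee B|C\wedge D\rangle\notin\Gamma$ by (L3). So $P$ is prime.

(3) For $A\in\Delta$ and $C\in F$, (L6) gives $A\wedge C\in Q$. Hence the theory generated by $\Delta\cup F$ lies inside $Q$. Extend it to a theory $\Delta'$ maximal inside $Q$. If $A,B\notin\Delta'$, there are $E,E'\notin Q$ with $A\to E$ and $B\to E'$ in $\Delta'$. Since $E\vee E'\notin Q$, we get $A\vee B\notin\Delta'$.

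(4) Take the closed pair generated by $\{B\}$.

(5) Take the closed pair generated by $P$ relative to $\Gamma'$. ∎

Levels do not suffice to refute $\preccurlyeq$-formulas. The next lemma lets us insert a further sphere into the chain.

**Lemma 4.** *Let $\Gamma$ be $(A\preccurlyeq B)$-critical. Then $\Diamond B\in\Gamma$, and there is a $\Gamma$-closed $Q\subseteq P_B$ such that $B\in Q$, $A\notin Q$, and $P\subseteq Q$ for every level $(P,F)$ strictly below $(P_B,F_B)$.*

*Proof.* By (1) and (L7), $\Diamond B\in\Gamma$. Put
$$\mathcal K:=\{A\}\cup\{A\vee D\mid D\notin P_B\},\qquad Q:=\{E\mid(K\preccurlyeq E)\notin\Gamma\text{ for all }K\in\mathcal K\}.$$
By (R1), $A\notin Q$ and $Q\subseteq P_B$. By (L1), $Q$ is closed under $\preccurlyeq$. Since $P_B$ is prime, any two members of $\mathcal K$ provably imply a common member. So $Q$ is prime by (R1), (L1) and (L2).

Suppose $B\notin Q$. Then $((A\vee D)\preccurlyeq B)\in\Gamma$ for some $D\notin P_B$. Choose $C$ with $\langle B|C\rangle\in\Gamma$ and $\langle D|C\rangle\notin\Gamma$. Now (1) and (L8) put $A\preccurlyeq B$ into $\Gamma$, a contradiction.

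Finally, let $(P,F)$ be strictly below $(P_B,F_B)$. Then $B\notin P$, so $\langle B|C\rangle\notin\Gamma$ for some $C\in F$. If $P\not\subseteq Q$, then $P$ contains a member of $\mathcal K$. As $P$ is a prime subset of $P_B$, it contains $A$, whence $\langle A\vee B|C\rangle\in\Gamma$. The formulas $A\preccurlyeq B$ and $A\preccurlyeq(A\vee B)$ are provably equivalent. So (1) and (L8), with $A\vee B$ and $B$ in place of $B$ and $D$, again put $A\preccurlyeq B$ into $\Gamma$. ∎

**The construction.** Let $\phi$ be an unprovable normal formula of depth $d$. Let $\Sigma$ consist of the subformulas of $\phi$ and of a fixed formula $\top:=p\to p$, and let $n:=|\Sigma|$.

We build a finite tree of *nodes*, always attaching new nodes as leaves, and a finite set of worlds. Each world $x$ has:

- a *generation* at most $d$ and a *birth node* $b(x)$;
- a subtree $T_x$, rooted at $b(x)$, on which $x$ is *active*;
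- prime theories $\lambda(x,t)$ for $t\in T_x$, increasing with $t$, called its *labels*.

The world $x$ *exists* at every $t\ge b(x)$. If such a $t$ is outside $T_x$, then $x$ is *passive* at $t$ and $\lambda(x,t):=\mathcal L$. This also applies to nodes added afterwards. Passivity persists upward.

Start with one node and one world of generation $0$, labelled by a prime theory omitting $\phi$. Each world $x$ is processed once, as follows.

*Step 1.* Whenever $t\in T_x$, $\psi\in\Sigma\setminus\lambda(x,t)$, and $\lambda(x,t)$ is not $\psi$-critical, attach a new node immediately above $t$. Add it to $T_x$ and label it with a $\psi$-critical extension of $\lambda(x,t)$. Treat the new nodes in the same way. This is selection of maximal points, as in [7]. Labels strictly increase along a branch of new nodes, so no $\psi$ is used twice on it. Hence $T_x$ grows by a factor of at most $(n+1)^n$.

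If $x$ has generation $d$, stop. Otherwise perform Steps 2 and 3 for every $t\in T_x$, with $\Gamma:=\lambda(x,t)$. They create the *children* of $x$, which belong to the next generation.

*Step 2.* Using Lemma 3(3), create the following children born at $t$.

- For each $B\in\Sigma$ with $\Diamond B\in\Gamma$, create a child $y(t,B)$ with level $(P_B,F_B)$. Its label contains $B$ and lies between $F_B$ and $P_B$.
- For each $(A\preccurlyeq B)\in\Sigma$ for which $\Gamma$ is critical, fix $Q$ as in Lemma 4. For each $E\in\Sigma\cap Q$, create a child with level $(P_B,F_B)$. Its label contains $E$ and lies between $F_B$ and $Q$.

For each such child $y$, put $T_y:=\{t'\in T_x\mid t'\ge t\}$. Carry its level and label from node to node of $T_y$ by Lemma 3(5) and 3(3). This gives levels $(P(y,t'),F(y,t'))$ of $\lambda(x,t')$ with
$$F(y,t')\subseteq\lambda(y,t')\subseteq P(y,t').\tag{2}$$

*Step 3.* For each $\langle A|C\rangle\in\Sigma\setminus\Gamma$ with $\Diamond A\in\Gamma$, attach a new node $t'$ immediately above $t$, outside $T_x$. Create a child $z$ with $T_z:=\{t'\}$ and $F(z,t'):=F_A$. Its label is a prime theory including $F_A$ and omitting $C$.

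At nodes where $x$ is passive, each child $y$ not born there inherits $F(y,\cdot)$ from the preceding node.

The children of $x$ existing at a node $t$ have the following properties, for all $t'\ge t$.

- (a) $F(y,t)\subseteq\lambda(y,t)$ and $F(y,t)\subseteq F(y,t')$.
- (b) The sets $F(y,t)$ form a chain, and $F(y,t)\subseteq F(z,t)$ implies $F(y,t')\subseteq F(z,t')$.
- (c) If $x$ is active at $t$, all these children come from Step 2 and satisfy (2) at $t$.

For the chain property at a passive node, note that all the sets come from levels of the label of $x$ at the last active node below it.

**The model $\mathcal M$.** The stages are the pairs $(t,j)$ with $t$ a node and $j\in\Sigma$. There is an edge from $(t,j)$ to $(t',j')$ whenever $t\le t'$. The worlds at $(t,j)$ are those existing at $t$, and $x$ verifies the literals in $\lambda(x,t)$. The spheres around $x$ are as follows, where "child" means a child of $x$ existing at $t$.

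- For each child $y$, there is a sphere $\sigma_y$ containing the children $z$ with $F(y,t)\subseteq F(z,t)$.
- If $x$ has generation less than $d$, $j=(A\preccurlyeq B)$, and $\lambda(x,t)$ is $j$-critical, there is a sphere $\nu_x$. It contains the children $z\in\sigma_{y(t,B)}$ with $\lambda(z,t)\subseteq Q$, for the $Q$ fixed in Step 2.
- If $X=\mathsf{VT}$, there is a sphere $o_x$ containing $x$ and all its children.
- If $X=\mathsf{VC}$, or $x$ is passive at $t$, or $x$ has generation $d$, there is a sphere $i_x$ containing only $x$.

In addition, $x$ belongs to every sphere around it if $X\in\{\mathsf{VW},\mathsf{VC}\}$ or $x$ is passive at $t$. Every edge leaving $(t,j)$ sends $\nu_x$ to $\sigma_{y(t,B)}$ and fixes everything else.

**Lemma 5.** *$\mathcal M$ is an $X$-model of size $2^{n^{O(1)}}$.*

*Proof.* The edges carry homomorphisms, by (b) and the monotonicity of labels. Each $\sigma_y$ contains $y$, and $\nu_x$ contains the child created for $E=B$. By (b), the spheres $\sigma_y$ are persistently nested. When present, $i_x$ is persistently least and $o_x$ persistently greatest.

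Consider $\nu_x$. If the level of $y$ is at least $(P_B,F_B)$, then $\nu_x\subseteq\sigma_{y(t,B)}\subseteq\sigma_y$ persistently. If it is lower, then $\sigma_y\subseteq\nu_x$ at the present stage, by (2) and Lemma 4. After any edge, this inclusion becomes $\sigma_y\subseteq\sigma_{y(t,B)}$, which persists. So (V) is forced.

If $X\neq\mathsf V$, then $\vdash\Diamond\top$, so each world has a sphere $\sigma_{y(t,\top)}$ or $i_x$. The remaining conditions in $X$ hold by definition.

Every $T_x$ has at most $m:=(n+1)^{n(d+1)}$ nodes, and every world has at most $(n^2+2n)m$ children. Every node lies in some $T_x$, and $d\le n$. The bound follows. ∎

**Lemma 6.** *Let $x$ have generation $g$ and exist at $t$, and let $\psi\in\Sigma$ have depth at most $d-g$. Then $(t,j),x\models\psi$ iff $\psi\in\lambda(x,t)$.*

*Proof.* We use induction on $\psi$. Literals, $\wedge$ and $\vee$ are immediate. An implication in the label is verified, by IH and monotonicity. If $(A\to B)\notin\lambda(x,t)$, Step 1 provides a node $t'\ge t$ whose label is $(A\to B)$-critical. That label contains $A$ and omits $B$.

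In the remaining cases $g<d$, and IH applies to the arguments of $\psi$ at $x$ and at its children. When $x$ is active at $t$, put $\Gamma:=\lambda(x,t)$. Assign to the spheres $\sigma_y$, $\nu_x$, $o_x$ and $i_x$ the respective sets
$$Q_\sigma:=\quad P(y,t),\qquad Q,\qquad\{E\mid\Diamond E\in\Gamma\},\qquad\Gamma.$$
Here $i_x$ occurs only if $X=\mathsf{VC}$.

*Claim. If $B\in Q_\sigma$ and $(A\preccurlyeq B)\in\Gamma$, then $A\in Q_\sigma$. A formula $E\in\Sigma$ lies in $Q_\sigma$ iff it lies in the label of a member of $\sigma$.*

The first statement follows from Lemmas 3 and 4, (L5) and (AC2). The labels of the children in $\sigma$ are included in $Q_\sigma$, by (2) and the definition of $\nu_x$. If $x\in\sigma$, then $\Gamma\subseteq Q_\sigma$ by (AT) or (AW2). Conversely, let $E\in\Sigma\cap Q_\sigma$. For $\sigma_y$ and $o_x$, the required member is $y(t,E)$. For $\nu_x$ it is supplied by Step 2, and for $i_x$ it is $x$. This proves the Claim.

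*Case $\psi=(A\preccurlyeq B)$.* Let $\psi\in\lambda(x,t)$ and consider a later stage. If $x$ is passive there, it verifies $A$ and belongs to all spheres around it. Otherwise the Claim shows that every sphere meeting $B$ meets $A$.

If $\psi\notin\lambda(x,t)$, choose $t'\ge t$ with $\lambda(x,t')$ $\psi$-critical. At $(t',\psi)$, the sphere $\nu_x$ meets $B$ but not $A$, by the Claim and Lemma 4.

*Case $\psi=\langle A|C\rangle$.* Let $\psi\in\lambda(x,t)$. If $x$ is passive, $i_x$ is a witness. Otherwise $\sigma_{y(t,A)}$ meets $A$. Since $C\in F_A$, (a) shows that every child in this sphere at a later stage verifies $C$. If $x$ is in it at a later stage, then either $x$ is passive there or (AW1) applies. So the sphere enforces $C$.

Let $\psi\notin\lambda(x,t)$, so that $x$ is active, and let $\sigma$ meet $A$. If $\sigma=i_x$, then $A\in\Gamma$, and (AC1) for $A\wedge C$ shows that $C\notin\Gamma$. Otherwise $A\in Q_\sigma$ gives $\Diamond A\in\Gamma$, so Step 3 created a node $t'$ and a child $z$ for $\psi$. The image of $\sigma$ at $(t',j)$ is either $o_x$ or some $\sigma_y$ with $A\in P(y,t)$. In the latter case,
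$$F(y,t')=F(y,t)\subseteq F_A=F(z,t').$$
Either way the image contains $z$, which does not verify $C$. Hence $\sigma$ does not enforce $C$. ∎

**Theorem 1.** *$A$ follows from $\Gamma$ in $\mathsf{N4}X$ iff $\vdash\bigwedge\Gamma_0\to A$ for some finite $\Gamma_0\subseteq\Gamma$. Every $A\notin\mathsf{N4}X$ is refuted in an $X$-model of size $2^{|A|^{O(1)}}$.*

*Proof.* Lemmas 1, 2, 5 and 6 give soundness, completeness for single formulas, and the bound. By Definition 1, $\mathsf{N4}X$ inherits compactness and the deduction theorem from $\mathsf{QN4}$. ∎

### 3.3 Complexity

Our lower bounds use spheres to connect a world permanently with a successor. Fix letters $a,c$ and put, for any letter $e$,
$$f:=\Diamond(a\wedge c),\qquad\blacklozenge_eB:=\langle e\wedge B|c\rangle,\qquad\blacksquare_eB:=\langle a|e\to B\rangle.$$

**Lemma 7.** *In a Kripke $\mathsf V$-model, let $s,x\models\blacklozenge_eA$. Then some $y$, accessible from $x$ at $s$, verifies $c$ and $A$ at $s$ and satisfies the following for all $s'\ge s$ and all $B$.*

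1. *If $s',y\models B$, then $s',x\models\blacklozenge_eB$.*
2. *If $s',x\models\blacksquare_eB$ and $s',x\not\models f$, then $s',y\models B$.*

*Proof.* Take a sphere $\sigma$ around $x$ that enforces $c$, and $y\in\sigma$ verifying $e\wedge A$. Part 1 is clear. For Part 2, let $\tau$ witness $\blacksquare_eB$. The inclusion $\tau\subseteq\sigma$ would give $f$. So $\sigma\subseteq\tau$, and $y$ verifies $e\to B$. ∎

We call such a $y$ an *$e$-successor* of $x$.

A *standard model* is a Kripke model with a constant set of *ordinary* worlds and one further world $*$, subject to the following.

- Each ordinary $x$ has a fixed set $N(x)$ of ordinary *neighbours*.
- The spheres around $x$ are $\{x\}$, $\{x\}\cup N(x)$, $\{x,*\}\cup N(x)$, and the set of all worlds. Those around $*$ are $\{*\}$ and the set of all worlds.
- The letter $a$ is verified exactly at $*$, and $c$ exactly at the ordinary worlds.
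- The letters $e$ used as subscripts, called *colours*, are verified independently of the stage, and never at $*$.

Standard models are $\mathsf{VCU}$-models, and $f$ is verified nowhere in them. At an ordinary world not of colour $e$, $\blacklozenge_eB$ holds iff some neighbour of colour $e$ verifies $B$, and $\blacksquare_eB$ holds iff all of them do.

**Lemma 8.** *Every logic between $\mathsf{N4V}$ and $\mathsf{N3VCU}$ is coNEXPTIME-hard.*

The proof is in Appendix A.

**Theorem 2.** *Each of $\mathsf{N4V}$, $\mathsf{N4VN}$, $\mathsf{N4VT}$, $\mathsf{N4VW}$ and $\mathsf{N4VC}$ is coNEXPTIME-complete.*

*Proof.* To refute a formula, guess a model within the bound of Theorem 1. The conditions in $X$ and the translated formula have a bounded number of free variables in each subformula. Forcing can therefore be computed in time polynomial in the model and the formula, by reachability between pairs consisting of a stage and a tuple of parameters. Lemma 8 gives hardness. ∎

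## 4 The uniform systems

Under (U), verification of $\Diamond A$ depends only on the stage. A world can no longer become passive without affecting all the others, and both Theorem 1 and Theorem 2 fail.

### 4.1 Undecidability

A *tile system* $\mathcal T$ is a finite set with two binary relations $\mathit{Hor}$ and $\mathit{Ver}$. A *tiling* assigns tiles to cells so that horizontally adjacent pairs lie in $\mathit{Hor}$ and vertically adjacent pairs in $\mathit{Ver}$. Whether $\mathcal T$ tiles $\omega\times\omega$ is undecidable [2]. By compactness, it does so iff it tiles every finite square.

We represent columns and rows by propositions, and read tiles off implications between them, an idea related to [12]. The column propositions are generated on a ladder with an infinite antichain, in the manner of [20].

Indices $i,j$ range over $\mathbb Z_3$, and $\alpha,\beta$ over tiles. Take new letters $q,e_i,p_j,r_\alpha,r'_\alpha$, and put
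$$g:=f\vee\Diamond q,\qquad P_j:=p_j\vee f,\qquad R_\alpha:=r_\alpha\vee f,\qquad R'_\alpha:=r'_\alpha\vee f.$$
For a triple $Y=(Y_0,Y_1,Y_2)$ of formulas, let
$$Y^\sharp_j:=Y_j\to(Y_{j+1}\vee Y_{j+2}),\qquad\delta(Y):=\bigwedge_jY^\sharp_j\to\bigvee_jY_j.$$
Write $\delta:=\delta(P)$ and $\delta^\sharp:=\delta(P^\sharp)$. The formula $\mathit{Tile}$ is the conjunction of:

- $\bigvee_\alpha(R_\alpha\to\delta)$;
- $(R_\alpha\to\delta)\wedge(R_\beta\to\delta^\sharp)\to g$, for $(\alpha,\beta)\notin\mathit{Hor}$;
- $(R_\alpha\to\delta)\wedge(R'_\beta\to\delta)\to g$, for $(\alpha,\beta)\notin\mathit{Ver}$.

Let $A\approx_eB$ abbreviate $(A\to\blacksquare_eB)\wedge(\blacklozenge_eB\to A)$. The formula $\theta_i$ is the conjunction of the following, for all $j$ and $\alpha$:

- with $e=e_{i+1}$: $\ \blacklozenge_e\top,\ \ P^\sharp_j\approx_eP_j,\ \ R_\alpha\approx_eR_\alpha,\ \ R'_\alpha\approx_eR'_\alpha$;
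- with $e=e_{i+2}$: $\ \blacklozenge_e\top,\ \ P_j\approx_eP_j,\ \ R'_\alpha\approx_eR_\alpha$.

Finally, put
$$\theta:=a\vee\big(\mathit{Tile}\wedge(\theta_0\vee\theta_1\vee\theta_2)\big),\qquad\phi_{\mathcal T}:=\big(\Diamond c\wedge(\Diamond(\theta\to g)\to g)\big)\to g.$$

**Lemma 9.** *If $\phi_{\mathcal T}\notin\mathsf{N4VU}$, then $\mathcal T$ tiles $\omega\times\omega$.*

*Proof.* Conditions (V) and (U) do not use equality. So there is a Kripke $\mathsf{VU}$-model with a stage $s_0$ and a world verifying the antecedent of $\phi_{\mathcal T}$ but not $g$. Verification of $f$ and $g$ does not depend on the world. Call $s\ge s_0$ *good* if $g$ is not verified at $s$.

If $x$ is accessible at a good stage, it does not verify $\theta\to g$ there. Hence it verifies $\theta$ at some later good stage. If $x$ also verifies $c$, then it does not verify $a$ at that stage, so it verifies $\mathit{Tile}$ and some $\theta_i$. Lemma 7 then gives it an $e_{i+1}$-successor, which we call *right*, and an $e_{i+2}$-successor, which we call *upper*. Both are accessible and verify $c$.

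Fix $n$. Start from a witness $x_{0,0}$ of $\Diamond c$ and apply this observation finitely often, moving to a later stage each time. We reach a good stage $s$ and worlds $x_{m,k}$, for $m,k<n$, which all verify $\mathit{Tile}$ at $s$. They are chosen so that $x_{0,k+1}$ is an upper successor of $x_{0,k}$, and $x_{m+1,k}$ is a right successor of $x_{m,k}$.

Let $[A]_{m,k}$ be the set of stages $s'\ge s$ at which $x_{m,k}$ verifies $A$. Consider a conjunct $A\approx_eB$ of the relevant $\theta_i$. Where $f$ fails, Lemma 7 shows that $A$ holds at the world iff $B$ holds at its successor. Where $f$ holds, both formulas hold. Induction along the successors now gives:

- $[P_j]_{m,k}$ depends only on $j$ and $m$, and $[P_j]_{m+1,k}=[P_j^\sharp]_{m,k}$;
- $[R_\alpha]_{m,k}$ and $[R'_\alpha]_{m,k}$ do not depend on $m$, and $[R'_\alpha]_{m,k}=[R_\alpha]_{m,k+1}$.

Consequently,
$$[R_\beta\to\delta^\sharp]_{m,k}=[R_\beta\to\delta]_{m+1,k},\qquad[R'_\beta\to\delta]_{m,k}=[R_\beta\to\delta]_{m,k+1}.$$
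Place on $(m,k)$ any $\alpha$ with $s\in[R_\alpha\to\delta]_{m,k}$. As $s$ is good, $\mathit{Tile}$ makes this a tiling of the $n\times n$ square. ∎

**Lemma 10.** *If $\mathcal T$ tiles $\omega\times\omega$, then $\phi_{\mathcal T}\notin\mathsf{N3VCU}$.*

*Proof.* Let $\pi$ be a tiling. We define a standard model in which no $\sim p$ is verified. Its stages are a least stage $o$, and stages $\ell_{m,j}$ and $z_m$ for $m\in\omega$. The order is generated by $\ell_{m+1,j}\le\ell_{m,j'}$ for $j'\ne j$, and $z_m\le\ell_{m,j}$ for all $j$. Call $\{\ell_{m,0},\ell_{m,1},\ell_{m,2}\}$ *rung $m$*. Two facts follow directly from the order.

- $\ell_{m+1,j}$ is the only stage below $\ell_{m,j+1}$ and $\ell_{m,j+2}$ but not below $\ell_{m,j}$.
- $z_m$ is the only stage below all of rung $m$ and below no point of rung $m+1$.

The ordinary worlds are the pairs $(m,k)$. Such a world has colour $e_{m+2k}$ and neighbours $(m+1,k)$ and $(m,k+1)$. The letter $q$ is verified at all worlds at all stages except $o$. The world $(m,k)$ verifies:

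- $p_j$ at the stages not below $\ell_{m,j}$;
- $r_\alpha$ on all rungs, and at those $z_{m'}$ with $\pi(m',k)\ne\alpha$;
- $r'_\alpha$ wherever $(m,k+1)$ verifies $r_\alpha$.

By the first fact, $P^\sharp_j$ at $(m,k)$ agrees with $P_j$ at $(m+1,k)$. So $(m,k)$ verifies $\theta_{m+2k}$ at every stage. By the second fact, $\delta$ fails at $(m,k)$ exactly at $z_m$ and $o$. Likewise, $\delta^\sharp$ fails exactly at $z_{m+1}$ and $o$.

Thus, at $o$, the world $(m,k)$ verifies $R_\alpha\to\delta$ iff $\alpha=\pi(m,k)$. It verifies $R_\beta\to\delta^\sharp$ iff $\beta=\pi(m+1,k)$, and $R'_\beta\to\delta$ iff $\beta=\pi(m,k+1)$. Since $g$ holds at all other stages, the world verifies $\mathit{Tile}$ at $o$.

Hence every world, including $*$, verifies $\theta$ but not $g$ at $o$. So $\Diamond(\theta\to g)$ fails at $o$, and $\phi_{\mathcal T}$ is refuted there. ∎

**Theorem 3.** *Every logic between $\mathsf{N4VU}$ and $\mathsf{N3VCU}$ is undecidable. In particular, so are all five logics $\mathsf{N4}X\mathsf U$.*

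*Proof.* By Lemmas 9 and 10, $\phi_{\mathcal T}$ belongs to such a logic iff $\mathcal T$ does not tile $\omega\times\omega$. ∎

### 4.2 Failure of finite axiomatizability

By a *finite axiomatization* we mean a complete calculus with finitely many axiom schemes and schematic rules, where each rule preserves the property of being verified everywhere in a model of the logic. Modus ponens, (R1), (R2) and the usual replacement rules are of this kind. We use a pigeonhole argument in the style of [14].

For $n\ge2$, take letters $a,b,c,d,h,a_1,\dots,a_n$. Put $H:=\Diamond h$ and
$$\phi_n:=\Big(\langle b|c\rangle\to\bigvee_j\big(\langle a_j|d\rangle\wedge(\langle a_j|c\rangle\to H)\big)\Big)\wedge\langle a|c\rangle\ \to\ \langle a|b\to(d\vee H)\rangle.$$

**Lemma 11.** $\phi_n\in\mathsf{N4VU}$.

*Proof.* Let $x$ verify the antecedent, and let $\sigma$ witness $\langle a|c\rangle$. Suppose that some $y\in\sigma$ verifies $b$ at a later stage. Then $x$ verifies $\langle b|c\rangle$ there. So, for some $j$, it verifies $\langle a_j|c\rangle\to H$, and a sphere $\tau$ witnesses $\langle a_j|d\rangle$. If $\sigma\subseteq\tau$, then $y$ verifies $d$. If $\tau\subseteq\sigma$, then $x$ verifies $\langle a_j|c\rangle$ and hence $H$. By (U), so does $y$. ∎

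We refute $\phi_n$ in a finite structure that imitates a model. The poset $Z_n$ has the points $\mathbf w$, $\mathbf w_{ij}$, $\mathbf a_i$, $\mathbf a^\pm$ and $\mathbf b^\pm$, where $1\le i,j\le n$ and $i\ne j$. Its only strict comparisons are $\mathbf w<\mathbf w_{ij}$, $\mathbf a^-<\mathbf a^+$ and $\mathbf b^-<\mathbf b^+$. Put
$$S_{ij}:=\{\mathbf w_{ij},\mathbf a^+,\mathbf b^+,\mathbf a_i\},\qquad S'_{ij}:=S_{ij}\cup\{\mathbf a_j,\mathbf a^-\}.$$
Each point is given *pseudo-spheres*, which are pairs $(U,U')$ with $U\subseteq U'\subseteq Z_n$.

- Every $u$ has $(\{u\},\{v\mid v\ge u\})$ and $(Z_n,Z_n)$.
- $\mathbf w$ also has $(\{\mathbf w,\mathbf a^+\},Z_n\setminus\{\mathbf a^-\})$.
- $\mathbf w_{ij}$ also has $(S_{ij},S_{ij})$ and $(S'_{ij},S'_{ij})$.

A valuation assigns an upward closed set to each literal. The propositional connectives are evaluated as in a Kripke model for $\mathsf{N4}$. For $\preccurlyeq$ we use the two clauses of Section 3.1, where "later" refers to the points $v\ge u$. A pseudo-sphere meets $A$ if some point of $U$ verifies $A$, and enforces $A$ if all points of $U'$ do.

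Verification is upward closed. Indeed, whatever a pseudo-sphere of $\mathbf w$ meets or enforces is met or enforced by the corresponding one of $\mathbf w_{ij}$, with $(S_{ij},S_{ij})$ corresponding to the additional one.

Let $V_n$ be the valuation
$$a\mapsto\{\mathbf a^+\},\quad b\mapsto\{\mathbf b^-,\mathbf b^+\},\quad c\mapsto Z_n\setminus\{\mathbf a^-\},\quad d\mapsto Z_n\setminus\{\mathbf b^-\},\quad a_j\mapsto\{\mathbf a_j\},$$
with all other literals sent to $\emptyset$. Then $H$ holds nowhere. The point $\mathbf w$ verifies $\langle a|c\rangle$ but not $\langle b|c\rangle$, and $\mathbf w_{ij}$ verifies $\langle a_j|d\rangle$ but not $\langle a_j|c\rangle$. Every pseudo-sphere of $\mathbf w$ that meets $a$ has $\mathbf b^-\in U'$. So $V_n$ refutes $\phi_n$ at $\mathbf w$.

**Lemma 12.** *Let $n>4^m$. For every valuation of $m$ letters in $Z_n$, there is a $\mathsf{VCU}$-model in which exactly the same formulas in these letters are verified everywhere.*

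*Proof.* There are $k\ne l$ such that $\mathbf a_k$ and $\mathbf a_l$ verify the same literals. By induction, they verify the same formulas in the $m$ letters.

The worlds of our model are the natural numbers. Its stages are the maps $s:\omega\to Z_n$ with all fibres infinite, ordered pointwise. At $s$, the world $x$ verifies the literals that $s(x)$ verifies. Write $[u_1,\dots,u_r]$ for $\{x\}\cup s^{-1}\{u_1,\dots,u_r\}$. The spheres around $x$ are $\{x\}$, $\omega$, and the following.

- If $s(x)=\mathbf w$: $\ \sigma_x=[\mathbf a^+]$.
- If $s(x)=\mathbf w_{ij}\ne\mathbf w_{kl}$: $\ \sigma_x=[\mathbf a^+,\mathbf b^+,\mathbf a_i]$ and $\tau_x=[\mathbf a^+,\mathbf b^+,\mathbf a_i,\mathbf a_j,\mathbf a^-]$.
- If $s(x)=\mathbf w_{kl}$: $\ \tau_x=[\mathbf a^+,\mathbf b^+,\mathbf a_k]$ and $\sigma_x=[\mathbf a^+,\mathbf b^+,\mathbf a_k,\mathbf b^-]$.

Each listed set of points is upward closed. Hence the spheres grow with the stage, and they are persistently nested. This is a $\mathsf{VCU}$-model.

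Any single value of a stage can be raised arbitrarily to give another stage. Associate with each sphere the pair consisting of the values of its present members and the values of its members at all later stages. The spheres around $x$ then yield exactly the pseudo-spheres of $s(x)$, with one exception: at $\mathbf w_{kl}$, the set $S'_{kl}$ is replaced by $S_{kl}\cup\{\mathbf b^-\}$.

Both these sets meet the same formulas as $S_{kl}$, and enforce no more than it does. So neither affects a truth value. By induction on formulas, treating $A$ and $\sim A$ together, $s,x\models A$ iff $s(x)$ verifies $A$. ∎

**Theorem 4.** *None of the five logics $\mathsf{N4}X\mathsf U$ has a finite axiomatization.*

*Proof.* Suppose that every scheme and rule of an axiomatization uses at most $m$ letters, and take $n>4^m$. Evaluating a substitution instance under $V_n$ amounts to evaluating the scheme itself under some valuation of $m$ letters. By Lemma 12, all axiom instances hold throughout $(Z_n,V_n)$, and all rule instances preserve this property. So $\phi_n$ is unprovable, contrary to Lemma 11. ∎

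## 5 Relations with other logics

### 5.1 The explosive basis

The passive worlds of Section 3.2 verify every formula, which $\mathsf{N3}$ forbids. No alternative construction can give a finite calculus there.

**Theorem 5.** *None of the ten logics $\mathsf{N3}X$ and $\mathsf{N3}X\mathsf U$ has a finite axiomatization.*

*Proof.* Take $H:=h\wedge\sim h$ in $\phi_n$. Since $H$ is never verified, the proof of Lemma 11 needs no uniformity and gives $\phi_n\in\mathsf{N3V}$. The valuation $V_n$ still refutes $\phi_n$.

Under $V_n$, no point verifies both $A$ and $\sim A$. This follows by induction on $A$, using $U\subseteq U'$ in the case of $\preccurlyeq$. Hence the valuations arising from substitution instances are consistent, and Lemma 12 turns them into models of $\mathsf{N3VCU}$. The proof of Theorem 4 now applies. ∎

### 5.2 Conditional logics

Classically, Lewis's systems extend Chellas's. This inclusion does not survive the Nelsonian reading.

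**Proposition 1.** *None of the logics $\mathsf{N4}X$ and $\mathsf{N4}X\mathsf U$ includes $\mathsf{N4CK}$.*

*Proof.* In $\mathsf{N4CK}$, the might-conditional distributes over disjunctive consequents [18, (T4)]. Applied to $(p\vee q)\mathbin{\Diamond\!\!\to}(p\vee q)$, this gives
$$\Diamond(p\vee q)\to(p\preccurlyeq q)\vee(q\preccurlyeq p).$$
With (AC2) we obtain $\Diamond(p\vee q)\to(q\to p)\vee(p\to q)$. This fails in a standard model where one world refutes the disjunction and another always verifies $p$. So even $\mathsf{N4VCU}$ does not include $\mathsf{N4CK}$. ∎

The conclusion of [18] raises the prospect of connexive Nelsonian conditionals. Lewis's non-vacuous conditional $A\mathbin{\Box\!\!\Rightarrow}B:=\langle A|A\to B\rangle$ retains its connexive principles in $\mathsf{N4V}$. Indeed, $\sim(A\mathbin{\Box\!\!\Rightarrow}\sim B)$ is equivalent to $(A\wedge B)\preccurlyeq A$. So (R1) yields Aristotle's thesis $\sim(A\mathbin{\Box\!\!\Rightarrow}\sim A)$, and (L6) yields the weak Boethius thesis $(A\mathbin{\Box\!\!\Rightarrow}B)\to\ \sim(A\mathbin{\Box\!\!\Rightarrow}\sim B)$.

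## 6 Conclusion, discussion, and future work

Lewis's official logic of counterfactuals has a Nelsonian counterpart that is faithful to his truth conditions, finitely axiomatizable and decidable. Finite axiomatizability is lost when explosion is imposed. Both it and decidability are lost when all worlds share the same possibilities.

Theorem 1 and the upper bound of Theorem 2 apply in particular to formulas built from $\mathbin{\Box\!\!\to}$ alone. Our lower bounds and non-axiomatizability results use comparative possibility, and we do not know whether they hold for that fragment. We also leave open the decidability of the non-uniform systems over $\mathsf{N3}$. Lewis's absoluteness condition and Stalnaker's assumption are not treated here.

## Appendix A. Proof of Lemma 8

The reduction combines a tree of worlds, as in lower bounds for product logics [15], with the tree of stages from [22].

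Let $\chi(u,v,u',v')$ be a Boolean formula in four blocks of $n$ variables. We ask whether some $h:\{0,1\}^n\to\{0,1\}^n$ makes $\chi(u,v,h(u),h(v))$ true for all $u,v$. This problem is NEXPTIME-hard: in the exponentially bounded domino problem [3, Section 6.1], let $u$ code a cell and $h(u)$ its tile.

Write $\chi$ with $\wedge,\vee,\sim$. For a letter $p$, put $p^1:=p$ and $p^0:=\ \sim p$. Take new letters $g,q_i,b_i,d_i,e_i$, and let $(b=u)$ abbreviate $\bigwedge_i\bigvee_\varepsilon(b_i^\varepsilon\wedge u_i^\varepsilon)$.

The formula $D_n$ is the conjunction, over all $i$ and $\varepsilon$, of
$$d_i\vee\sim d_i,\qquad(b=u)\wedge d_i^\varepsilon\to(u'_i)^\varepsilon,\qquad(b=v)\wedge d_i^\varepsilon\to(v'_i)^\varepsilon.$$
For $1\le k\le n$, with subscript $e_k$ on the modalities, $D_{k-1}$ is the conjunction of:

- $f\to g$, $\ \blacklozenge b_k$, $\ \blacklozenge{\sim b_k}$, and $\blacksquare D_k$;
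- $L\to\blacksquare L$, for every literal $L$ in $u,v,b_1,\dots,b_{k-1}$;
- $\blacklozenge L\to L$, for $L=g$ and for every literal $L$ in $u',v'$.

List the variables $u,v$ as $z_1,\dots,z_{2n}$, and put
$$G_0:=\ \sim\chi\vee g,\qquad G_i:=(G_{i-1}\to q_i)\to\big((z_i\to q_i)\vee(\sim z_i\to q_i)\big).$$
The formula $D_0\to G_{2n}$ has polynomial size.

*If it is not in $\mathsf{N4V}$, then $h$ exists.* In a Kripke $\mathsf V$-model, let $w$ verify $D_0$ but not $G_{2n}$ at $s$. If $G_i$ fails at a stage, then for each $\varepsilon$ some later stage verifies $z_i^\varepsilon$ but not $G_{i-1}$. So for every assignment to $u,v$, there is a stage $s_{uv}\ge s$ at which $w$ verifies its literals but not $G_0$. Call $s'\ge s$ *good* if $s',w\not\models g$. The stages $s_{uv}$, and hence $s$, are good.

Starting from $w$, Lemma 7 gives a binary tree of successors $w_\rho$, indexed by strings $\rho$ of length at most $n$. By induction on $|\rho|$, the world $w_\rho$ verifies $D_{|\rho|}$ and the $b$-literals of $\rho$ at $s$, and verifies neither $g$ nor $f$ at any good stage.

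For $|\rho|=n$, choose $h(\rho)$ so that $w_\rho$ verifies its $d$-literals at $s$. At $s_{uv}$, the literals of $u$ and $v$ pass from $w$ to the leaves. The leaves $w_u$ and $w_v$ then verify the $u'$-literals of $h(u)$ and the $v'$-literals of $h(v)$, and these pass back to $w$. Since $w$ does not verify $\sim\chi$ there, $\chi(u,v,h(u),h(v))$ is true.

*If $h$ exists, the formula is not in $\mathsf{N3VCU}$.* We define a standard model. Its stages are the assignments to $z_{i+1},\dots,z_{2n}$, for $0\le i\le2n$, ordered by extension. Its ordinary worlds are the binary strings of length at most $n$. A string of length $k\ge1$ has colour $e_k$, and the neighbours of a string are its one-bit extensions.

Each string verifies its own $b$-literals, and each leaf $\rho$ verifies the $d$-literals of $h(\rho)$. All worlds verify the literals of the current assignment. They verify the $u'$-literals of $h(u)$ once $u$ is fully assigned, and likewise for $v'$. The letter $q_i$ is verified exactly where $G_{i-1}$ is. No other literal is verified, apart from $a$ and $c$.

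This valuation is consistent. By downward induction, strings of length $k$ verify $D_k$ at every stage. By upward induction, $G_i$ fails whenever exactly $z_1,\dots,z_i$ are unassigned. So the empty string refutes $D_0\to G_{2n}$ at the least stage. ∎

## References

1. J. van Benthem, N. Bezhanishvili, S. Enqvist, J. Yu. Instantial neighbourhood logic. *Review of Symbolic Logic* 10, 2017.
2. R. Berger. The undecidability of the domino problem. *Memoirs of the AMS* 66, 1966.
3. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
4. I. Ciardelli, X. Liu. Intuitionistic conditional logics. *Journal of Philosophical Logic* 49, 2020.
5. T. Dalmonte, M. Girlando. A proof-theoretic view of basic intuitionistic conditional logic. arXiv:2507.02767.
6. R. Q. A. Fernandes, E. H. Haeusler, L. C. Pereira. Intuitionistic PUC-logic for constructive counterfactuals. arXiv:1405.5279.
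7. K. Fine. Logics containing K4, Part II. *Journal of Symbolic Logic* 50, 1985.
8. N. Friedman, J. Y. Halpern. On the complexity of conditional logics. *Proceedings of KR*, 1994.
9. D. Gabbay, V. Shehtman, D. Skvortsov. *Quantification in Nonclassical Logic*, Vol. 1. Elsevier, 2009.
10. J. de Groot. Intuitionistic monotone modal logic via translation. arXiv:2507.13746.
11. A. Kapsner, H. Omori. Counterfactuals in Nelson logic. *Proceedings of LORI*, 2017.
12. R. Kontchakov, A. Kurucz, M. Zakharyaschev. Undecidability of first-order intuitionistic and modal logics with two variables. *Bulletin of Symbolic Logic* 11, 2005.
13. D. Lewis. *Counterfactuals*. Blackwell, 1973.
14. L. Maksimova, D. Skvortsov, V. Shehtman. The impossibility of a finite axiomatization of Medvedev's logic of finitary problems. *Soviet Mathematics Doklady* 20, 1979.
15. M. Marx. Complexity of products of modal logics. *Journal of Logic and Computation* 9, 1999.
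16. S. Odintsov, H. Wansing. Constructive predicate logic and constructive modal logic. Formal duality versus semantical duality. In *First-Order Logic Revisited*, Logos, 2004.
17. G. K. Olkhovikov. An intuitionistically complete system of basic intuitionistic conditional logic. arXiv:2306.10402.
18. G. K. Olkhovikov. A basic system of paraconsistent Nelsonian logic of conditionals. arXiv:2311.02361.
19. G. K. Olkhovikov. Conditional reasoning and the shadows it casts onto the first-order logic: the Nelsonian case. arXiv:2411.08786.
20. V. Shehtman. On incomplete propositional logics. *Soviet Mathematics Doklady* 18, 1977.
21. A. Simpson. *The Proof Theory and Semantics of Intuitionistic Modal Logic*. PhD thesis, University of Edinburgh, 1994.
22. V. Švejdar. On the polynomial-space completeness of intuitionistic propositional logic. *Archive for Mathematical Logic* 42, 2003.
23. Y. Weiss. Basic intuitionistic conditional logic. *Journal of Philosophical Logic* 48, 2019.
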